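\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\e{\varepsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\F{{\cal F}}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\R{{\cal R}}
\def\H{{\cal H}}
\def\PSL{{{\rm PSL}(2,\mathbb R)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{{\bf Complete Rationality of Subnets \\
and Shrinking Pimsner--Popa Bases}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Longo, an irreducible local M\"obius covariant net $\A$
on $S^1$ and a finite-index subnet $\B$ are either both completely
rational or both not. We give a short proof based on a single formula,
the expansion $a=\e(av^*)v$ of a local operator along a one-element
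Pimsner--Popa basis $v$. The main point is that $\B$ inherits strong
additivity. This follows from one commutator estimate, obtained by
shrinking $v$ to the common endpoint of two adjacent intervals. No
sectors or intermediate subnets appear. We also avoid the irreducibility
of $\B(I)\subset\A(I)$ and the conditional expectation between the
commutants, on which a later proof by Xu depends.
\end{abstract}

\section{Introduction}
In the operator algebraic approach to Conformal Field Theory, rationality
of a model can be read off its local algebras in the vacuum
representation. Following Kawahigashi, Longo and M\"uger \cite{KLM}, an
irreducible local conformal net $\A$ on $S^1$ is called \emph{completely
rational} when it has
\begin{enumerate}
\item the split property,
\item strong additivity,
\item finite index $\mu_\A$ for the subfactor attached to two separated
intervals.
\end{enumerate}
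The finite-dimensional sectors of such a net form a modular tensor
category \cite{KLM}. Here and below `conformal' means M\"obius covariant;
diffeomorphism covariance is not assumed.

Orbifolds, cosets and extensions lead to finite-index inclusions
$\B\subset\A$ in which only one of the two nets is well understood. The
basic tool in this situation is Longo's theorem \cite[Theorem 24]{L}:
\emph{if $[\A:\B]<\infty$, then $\B$ is completely rational exactly when
$\A$ is.} The purpose of this paper is to give a simpler proof of it.

The difficulty lies in passing strong additivity from $\A$ down to $\B$.
Xu \cite{X1} did this for the fixed points of a finite group acting on a
split net. He reduced the problem to the inclusion
\begin{equation}\label{goal}
\A(I_2)\subset\A(I_1)\vee\B(I_2),\qquad I_1,I_2\ \text{adjacent intervals},
\end{equation}
and proved it by Galois theory and a dilation argument. For a general
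finite-index subnet of a split net, Longo's proof goes through the
finiteness of the set of intermediate subfactors, the covariance of the
sectors of $\B$ contained in $\A$, the extension of intermediate
subfactors to intermediate nets, and two inductions along chains of such
nets.

The simplest earlier proof known to us is again due to Xu
\cite[remark after Theorem 2.4]{X2}, and does not require the split
property. It starts from the irreducibility of $\B(I)\subset\A(I)$
\cite[Lemma 14]{L} and from the conditional expectation of $\B(I_2)'$ onto
$\A(I_2)'$. Irreducibility makes this expectation unique, hence dilation
equivariant. It is used a second time to identify the dilation limits of
elements of $\A(I_1)'\cap\B(I_2)'$. It follows that on the latter algebra
the expectation preserves the vacuum state, and finally that it is the
identity there. For diffeomorphism covariant nets one may instead invoke
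the theorem of Longo and Xu \cite[Theorem 5.3]{LX} that Properties 1 and 3
imply Property 2, but this is a much deeper result.

We keep Xu's reduction to (\ref{goal}) and his idea of using dilations,
and prove (\ref{goal}) by a direct computation. Let $\e$ be the vacuum
preserving expectation of $\A$ onto $\B$. Finite index provides
$v\in\A(I_2)$ such that $a=\e(av^*)v$ for all $a\in\A(I_2)$. Write
$x\mapsto x_t$ for the dilations that contract, as $t\to0$, to the common
endpoint of $I_1$ and $I_2$. Each $v_t$ serves as well as $v$. So for
every $w\in\A(I_1)$
\[
a=\underbrace{\e(av_t^*)\,w_t}_{\in\,\A(I_1)\vee\B(I_2)}
\ +\ \e(av_t^*)\,(v-w)_t\ .
\]
By the Reeh--Schlieder theorem we can choose $w$ so that $v-w$ is small on
the vacuum vector. As $t\to 0$, the operator $(v-w)_t$ becomes equally
small on any given unit vector, and (\ref{goal}) follows. Nothing needs to
be known in advance about the relative commutant, and $\e$ is the only
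expectation involved.

This argument, carried out in Proposition \ref{key}, is the new part of the
paper. The limit it uses (Lemma \ref{scale}) is a standard fact going back
to Roberts \cite{R}. The remaining implications are known, and we prove
each of them in a few lines: strong additivity passes from $\B$ up to $\A$
as in \cite[Lemma 23]{L}; the split property passes up by an argument of
Longo and Rehren \cite[Propositions 3.6 and 3.7]{LR2}; and the relation
$\mu_\B=[\A:\B]^2\mu_\A$ of \cite[Proposition 24]{KLM} comes from computing
one index in two ways. The results of \cite{L} on intermediate subfactors
and intermediate nets, which are of independent interest, are neither used
nor reproved.

We take for granted only the general facts on the index and on conformal
nets that are listed in Sections \ref{index} and \ref{nets}, and
Takesaki's theorem on conditional expectations.

\section{On the index of a subfactor}\label{index}
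For an inclusion of factors $\N\subset\M$, let $[\M:\N]\in[1,\infty]$ be the
minimal index, taken to be $\infty$ if there is no normal faithful
conditional expectation of $\M$ onto $\N$. It obeys the following rules,
infinite values included \cite{H,L1,L2,K2}:
\begin{gather}
[\M:\N]=[\M:\R]\,[\R:\N]\quad\text{for factors }\N\subset\R\subset\M,
\label{mult}\\
[\N':\M']=[\M:\N],\label{comm}\\
[\M_1\otimes\M_2:\N_1\otimes\N_2]=[\M_1:\N_1]\,[\M_2:\N_2].\label{tens}
\end{gather}
These rules will be needed only in Lemma \ref{mu}.

If $[\M:\N]<\infty$, then every normal faithful expectation $\e:\M\to\N$ has
a finite Pimsner--Popa basis, that is, elements $m_1,\dots,m_n\in\M$ with
$a=\sum_i\e(am_i^*)m_i$ for all $a\in\M$ \cite{PP,K1,K2}. When $\N$ is
infinite, one element is enough (cf.\ \cite[Section 2]{LR1}). Indeed, take
isometries $s_1,\dots,s_n\in\N$ with orthogonal ranges and put
$v\equiv\sum_i s_im_i$. Then
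\begin{equation}\label{exp}
a=\e(av^*)\,v
\end{equation}
for all $a\in\M$.

\section{Conformal nets and finite-index subnets}
After fixing the setting, we apply formula (\ref{exp}) to the local
algebras of a net and a subnet.

\subsection{Conformal nets}\label{nets}
An \emph{interval} is an open, connected, non-empty and non-dense subset
$I\subset S^1$, and $I'$ is the interior of its complement.\footnote{One may
also admit intervals containing their endpoints, as in \cite{L}. By
covariance and the continuity of $U$, the endpoints do not affect the
local algebra.} An \emph{irreducible local conformal net} $\A$ assigns to
each interval $I$ a von Neumann algebra $\A(I)$ on a Hilbert space $\H$,
subject to the following conditions.
\begin{itemize}
\item[{\bf A.}] {\it Isotony.} $\A(I_1)\subset\A(I_2)$ whenever
$I_1\subset I_2$.
\item[{\bf B.}] {\it Locality.} The algebras of disjoint intervals commute.
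\item[{\bf C.}] {\it Covariance.} $U(g)\A(I)U(g)^*=\A(gI)$ for a strongly
continuous unitary representation $U$ of $\PSL$ on $\H$.
\item[{\bf D.}] {\it Positive energy.} The rotations have a positive
generator.
\item[{\bf E.}] {\it Vacuum.} The $U$-invariant vectors are the multiples
of a unit vector $\Om$, which is cyclic for $\vee_I\A(I)$.
\end{itemize}
We write $\om\equiv(\,\cdot\,\Om,\Om)$. For every interval $I$ these axioms
have the following standard consequences \cite{BGL,FG,FJ}, collected in
\cite[Section 1]{GL}.
\begin{description}
\item[$(a)$] {\it Reeh--Schlieder theorem.} $\Om$ is cyclic and separating
for $\A(I)$.
\item[$(b)$] {\it Bisognano--Wichmann property.} The modular group of
$(\A(I),\Om)$ is implemented by the $U(g)$ with $gI=I$.
\item[$(c)$] {\it Haag duality.} $\A(I)'=\A(I')$.
\item[$(d)$] {\it Factoriality.} $\A(I)$ is a type III factor, or else
$\H=\mathbb C$.
\end{description}

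\subsection{Subnets and their bases}\label{subnets}
A \emph{conformal subnet} $\B\subset\A$ is a family of von Neumann
subalgebras $\B(I)\subset\A(I)$ satisfying {\bf A} and {\bf C} with the same
representation $U$. Let $e$ be the projection onto the closure $\H_\B$ of
$(\vee_I\B(I))\Om$. It commutes with $U$ and with every $\B(I)$, and the
restriction of $\B$ to $\H_\B$ satisfies {\bf A}--{\bf E}. In particular
$\B(I)\Om$ is dense in $\H_\B$ for each $I$. Since $\Om$ is separating,
restriction to $\H_\B$ is injective on $\B(I)$. So $\B(I)$ is a type III
factor or is equal to $\mathbb C$.

Takesaki's theorem \cite{T} states that a von Neumann subalgebra invariant
under the modular group of a faithful normal state is the range of a
normal faithful expectation preserving that state. By $(b)$ it applies to
$\B(I)\subset\A(I)$ and $\om$. The resulting expectation
$\e:\A(I)\to\B(I)$ is determined by
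\begin{equation}\label{e}
\e(a)\Om=ea\Om,\qquad a\in\A(I).
\end{equation}
This formula shows that $\e(a)$ does not change when $I$ is enlarged, so we
omit the interval from the notation.

The index $[\A:\B]\equiv[\A(I):\B(I)]$ is the same for all $I$, by
covariance. \emph{In the rest of the paper $\A$ is an irreducible local
conformal net and $\B$ is a conformal subnet with $[\A:\B]<\infty$.}

Let us call a local operator $v$ a \emph{basis} if $v^*ev=1$. This
condition refers to no particular interval. Moreover, if $v$ is a basis
then so is $U(g)vU(g)^*$, because $e$ commutes with $U$.

\begin{lemma}\label{basis}
An operator $v\in\A(I)$ is a basis iff $a=\e(av^*)v$ for all $a\in\A(I)$.
Every $\A(I)$ contains a basis.
\end{lemma}
\begin{proof}
For $a\in\A(I)$, eq.\ (\ref{e}) gives
\[
v^*ev\,a^*\Om=v^*\e(va^*)\Om=(\e(av^*)v)^*\Om\ .
\]
The equivalence follows since $\Om$ is cyclic and separating for $\A(I)$.
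If $\B(I)$ is of type III, a basis exists by (\ref{exp}). If
$\B(I)=\mathbb C$, then $\A(I)$ is finite-dimensional, so $\H=\mathbb C$ by
$(d)$ and $v=1$ is a basis.
\end{proof}

\subsection{Heredity of complete rationality}
Two intervals $I_1,I_2$ are \emph{adjacent} if they are obtained by
removing one point from an interval $I$. The net $\A$ is \emph{strongly
additive} if $\A(I_1)\vee\A(I_2)=\A(I)$ in every such case.

The net $\A$ is \emph{split} if, for any intervals $I_1,I_2$ with disjoint
closures, the map $a_1\otimes a_2\mapsto a_1a_2$ extends to an isomorphism
of the von Neumann tensor product $\A(I_1)\otimes\A(I_2)$ onto
$\A(I_1)\vee\A(I_2)$. An equivalent form of the definition asks for a type
I factor between $\A(I_0)$ and $\A(I)$ whenever $\bar I_0\subset I$, see
\cite{DL} and \cite[Section 2]{KLM}.

Finally, remove two points from an interval $I$, and let $I_1,I_2,I_3$ be
the resulting intervals, with $I_2$ in the middle. For the \emph{2-interval}
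$E\equiv I_1\cup I_3$ set
\[
\A(E)\equiv\A(I_1)\vee\A(I_3),\qquad
\hat\A(E)\equiv\A(I_2)'\cap\A(I)\ .
\]
By Haag duality $\hat\A(E)=(\A(I_2)\vee\A(I'))'$. If $\A$ is split, then
$\A(E)\subset\hat\A(E)$ is an inclusion of factors, whose index is denoted
by $\mu_\A$. The net is \emph{completely rational} if it is split and
strongly additive and $\mu_\A<\infty$. We shall compare $\mu_\A$ and
$\mu_\B$ for the same, arbitrary $E$, so the dependence on $E$ need not be
discussed.

For $\B$, these notions refer to the net on $\H_\B$. However, each of the
above conditions involves only subalgebras of a single $\B(I)$, on which
restriction to $\H_\B$ is an isomorphism. We may therefore check them on
$\H$, and all commutants below are taken on $\H$.

\begin{lemma}\label{split}
$\A$ is split iff $\B$ is split.
\end{lemma}
\begin{proof}
The split property passes to $\B$ by restricting the isomorphism.
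Conversely (cf.\ \cite{LR2}), let $\B$ be split, let $I_1,I_2$ have disjoint
closures, and let $\pi_0:\B(I_1)\otimes\B(I_2)\to\B(I_1)\vee\B(I_2)$ be the
multiplication isomorphism. Choose bases $v_i\in\A(I_i)$ and set
\[
\pi(x)\equiv\pi_0\big((\e\otimes\e)(x\,(v_1\otimes v_2)^*)\big)\,v_1v_2,
\qquad x\in\A(I_1)\otimes\A(I_2).
\]
This linear map is $\sigma$-weakly continuous. By locality and Lemma
\ref{basis},
\[
\pi(a_1\otimes a_2)=\e(a_1v_1^*)v_1\,\e(a_2v_2^*)v_2=a_1a_2\ .
\]
By continuity $\pi$ is then a normal $*$-homomorphism onto
$\A(I_1)\vee\A(I_2)$. It is injective because its domain is a factor.
\end{proof}

\begin{lemma}\label{mu}
If $\A$ and $\B$ are split, then $\mu_\B=[\A:\B]^2\mu_\A$ in $[1,\infty]$.
\end{lemma}
\begin{proof}
Put $\ell\equiv[\A:\B]$ and, with $E$, $I$, $I_2$ as above,
$\R\equiv\B(I_2)'\cap\A(I)$. We compute $[\R:\B(E)]$ along the two chains
\[
\B(E)\subset\hat\B(E)\subset\R,\qquad
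\B(E)\subset\A(E)\subset\hat\A(E)\subset\R\ .
\]
There is a type I factor $\F$ with $\B(I_2)\subset\F\subset\B(I)$. The
isomorphism $B(\H)\simeq\F\otimes\F'$ turns the inclusion
\[
\R'=\B(I_2)\vee\A(I)'\ \subset\ \B(I_2)\vee\B(I)'=\hat\B(E)'
\]
into $\B(I_2)\otimes\A(I)'\subset\B(I_2)\otimes\B(I)'$. In the same way, the
split property of $\A$ turns $\R'\subset\hat\A(E)'$ into
$\B(I_2)\otimes\A(I)'\subset\A(I_2)\otimes\A(I)'$. So $\R$ is a factor, and
(\ref{comm}) and (\ref{tens}) give
\[
[\R:\hat\B(E)]=\ell=[\R:\hat\A(E)]\ .
\]
Also $[\A(E):\B(E)]=\ell^2$, by the split property and (\ref{tens}). Hence
(\ref{mult}) yields $\ell\,\mu_\B=[\R:\B(E)]=\ell\,\mu_\A\,\ell^2$, and we
divide by $\ell<\infty$.
\end{proof}

\begin{lemma}\label{up}
If $\B$ is strongly additive, so is $\A$.
\end{lemma}
\begin{proof}
Let $I_1,I_2$ be obtained by removing a point from $I$, and take a basis
$v\in\A(I_2)$. Lemma \ref{basis}, applied to $I$, gives
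\[
\A(I)=\B(I)v=(\B(I_1)\vee\B(I_2))v\subset\A(I_1)\vee\A(I_2)\ .\qedhere
\]
\end{proof}

\begin{theorem}[Longo]\label{main}
For a finite-index conformal subnet $\B$ of an irreducible local conformal
net $\A$ on $S^1$, the complete rationality of $\A$ is equivalent to that
of $\B$.
\end{theorem}
\noindent
Only the converse of Lemma \ref{up} is still missing. It is the subject of
the next subsection.

\subsubsection{Proof of Theorem \ref{main}}
Let $I_1,I_2$ be obtained by removing a point from an interval $I$. Identify
$S^1$ with $\mathbb R\cup\{\infty\}$ by a M\"obius map that sends the removed
point to $0$ and some point of $I'$ to $\infty$. Thus $I$ is a bounded
interval of $\mathbb R$. For $0<t\leq1$ let $\delta_t\in\PSL$ be the dilation
$s\mapsto ts$, and write
\[
x_t\equiv U(\delta_t)\,x\,U(\delta_t)^*\ .
\]
Since $\delta_tI_k\subset I_k$, the map $x\mapsto x_t$ sends each of
$\A(I_1)$ and $\A(I_2)$ into itself. The following lemma concerns $\A$ alone
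and is well known, cf.\ \cite{R}.

\begin{lemma}\label{scale}
$\lim_{t\to0}\|x_t\xi\|=\|x\Om\|\,\|\xi\|$ for all $x\in\A(I)$ and $\xi\in\H$.
\end{lemma}
\begin{proof}
Let $z$ be a weak limit point, as $t\to0$, of the bounded family $(x^*x)_t$.
By locality $z$ commutes with $\A(s,\infty)$ for all $s>0$. It thus commutes
with $\A(0,\infty)$, each element of which is a strong limit of its
translates to the right. Likewise $z$ commutes with
$\A(-\infty,0)=\A(0,\infty)'$. As $\A(0,\infty)$ is a factor, $z$ is a scalar,
and $z=\om(x^*x)$ by the invariance of $\Om$. Hence
$x_t^*x_t\to\|x\Om\|^2\,1$ weakly.
\end{proof}

\begin{proposition}\label{key}
$\A(I_2)\subset\A(I_1)\vee\B(I_2)$.
\end{proposition}
\begin{proof}
Let $a\in\A(I_2)$, and let $y\in B(\H)$ commute with $\A(I_1)$ and $\B(I_2)$.
By the bicommutant theorem it is enough to show that $[y,a]=0$.

Take a basis $v\in\A(I_2)$ and any $w\in\A(I_1)$, and put
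$x\equiv v-w\in\A(I)$. Each $v_t$ is again a basis in $\A(I_2)$, so
$a=\e(av_t^*)v_t$ by Lemma \ref{basis}. Now $y$ commutes with
$\e(av_t^*)\in\B(I_2)$ and with $w_t\in\A(I_1)$. Therefore
\[
[y,a]=\e(av_t^*)\,[y,v_t]=\e(av_t^*)\,[y,x_t]\ ,
\]
and for every $\xi\in\H$
\[
\|[y,a]\xi\|\leq\|a\|\,\|v\|\,\big(\|y\|\,\|x_t\xi\|+\|x_ty\xi\|\big)\ .
\]
Letting $t\to0$ and applying Lemma \ref{scale} to $\xi$ and to $y\xi$, we get
\[
\|[y,a]\|\leq2\,\|a\|\,\|v\|\,\|y\|\,\|v\Om-w\Om\|\ .
\]
Since $w\in\A(I_1)$ is arbitrary and $\A(I_1)\Om$ is dense in $\H$, we conclude
that $[y,a]=0$.
\end{proof}

\begin{corollary}\label{down}
If $\A$ is strongly additive, so is $\B$.
\end{corollary}
\begin{proof}
We apply the expectation, as in \cite{X1}. By strong additivity and
Proposition \ref{key}, $\A(I)=\A(I_1)\vee\B(I_2)$. These two algebras
commute, so the products $ab$ with $a\in\A(I_1)$ and $b\in\B(I_2)$ span a
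$\sigma$-weakly dense subspace of $\A(I)$. As $\e$ is normal and
$\e(ab)=\e(a)b$, it follows that
$\B(I)=\e(\A(I))\subset\B(I_1)\vee\B(I_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that one of the two nets is completely rational. Then both are
split by Lemma \ref{split}, both have finite $\mu$-index by Lemma \ref{mu},
and both are strongly additive by Lemma \ref{up} and Corollary \ref{down}.
\end{proof}

\noindent{\bf Remark.} Proposition \ref{key} assumes neither the split
property nor strong additivity. Its proof uses the finiteness of the index
only to produce $v$. It uses adjacency only to have dilations that shrink
$v$ and $w$ to the same point while keeping each in its own interval.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BGL} R. Brunetti, D. Guido, R. Longo, {\it Modular structure and
duality in conformal quantum field theory}, Commun. Math. Phys. {\bf 156}
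(1993), 201--219.

\bibitem{DL} S. Doplicher, R. Longo, {\it Standard and split inclusions of
von Neumann algebras}, Invent. Math. {\bf 75} (1984), 493--536.

\bibitem{FJ} K. Fredenhagen, M. J\"or\ss, {\it Conformal Haag--Kastler nets,
pointlike localized fields and the existence of operator product
expansions}, Commun. Math. Phys. {\bf 176} (1996), 541--554.

\bibitem{FG} F. Gabbiani, J. Fr\"ohlich, {\it Operator algebras and conformal
field theory}, Commun. Math. Phys. {\bf 155} (1993), 569--640.

\bibitem{GL} D. Guido, R. Longo, {\it The conformal spin and statistics
theorem}, Commun. Math. Phys. {\bf 181} (1996), 11--35.

\bibitem{H} F. Hiai, {\it Minimizing indices of conditional expectations onto
a subfactor}, Publ. RIMS Kyoto Univ. {\bf 24} (1988), 673--678.

\bibitem{KLM} Y. Kawahigashi, R. Longo, M. M\"uger, {\it Multi-interval
subfactors and modularity of representations in conformal field theory},
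Commun. Math. Phys. {\bf 219} (2001), 631--669, math/9903104.

\bibitem{K1} H. Kosaki, {\it Extension of Jones' theory on index to arbitrary
factors}, J. Funct. Anal. {\bf 66} (1986), 123--140.

\bibitem{K2} H. Kosaki, {\it Type III Factors and Index Theory}, Lecture Notes
Series {\bf 43}, Seoul National University, 1998.

\bibitem{L1} R. Longo, {\it Index of subfactors and statistics of quantum
fields. I}, Commun. Math. Phys. {\bf 126} (1989), 217--247.

\bibitem{L2} R. Longo, {\it Minimal index and braided subfactors}, J. Funct.
Anal. {\bf 109} (1992), 98--112.

\bibitem{L} R. Longo, {\it Conformal subnets and intermediate subfactors},
Commun. Math. Phys. {\bf 237} (2003), 7--30, math/0102196.

\bibitem{LR1} R. Longo, K.-H. Rehren, {\it Nets of subfactors}, Rev. Math.
Phys. {\bf 7} (1995), 567--597, hep-th/9411077.

\bibitem{LR2} R. Longo, K.-H. Rehren, {\it Local fields in boundary conformal
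QFT}, Rev. Math. Phys. {\bf 16} (2004), 909--960, math-ph/0405067.

\bibitem{LX} R. Longo, F. Xu, {\it Topological sectors and a dichotomy in
conformal field theory}, Commun. Math. Phys. {\bf 251} (2004), 321--364,
math/0309366.

\bibitem{PP} M. Pimsner, S. Popa, {\it Entropy and index for subfactors},
Ann. Sci. \'Ecole Norm. Sup. {\bf 19} (1986), 57--106.

\bibitem{R} J. E. Roberts, {\it Some applications of dilatation invariance to
structural questions in the theory of local observables}, Commun. Math.
Phys. {\bf 37} (1974), 273--286.

\bibitem{T} M. Takesaki, {\it Conditional expectations in von Neumann
algebras}, J. Funct. Anal. {\bf 9} (1972), 306--321.

\bibitem{X1} F. Xu, {\it Algebraic orbifold conformal field theories}, Proc.
Natl. Acad. Sci. USA {\bf 97} (2000), 14069--14073, math/0004150.

\bibitem{X2} F. Xu, {\it Strong additivity and conformal nets}, Pacific J.
Math. {\bf 221} (2005), 167--199, math/0303266.

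\end{thebibliography}}
\end{document}
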